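\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bU}{\mathbf U}
\newcommand{\bB}{\mathbf B}
\newcommand{\bv}{\mathbf v}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Um}{U^{\max}}
\newcommand{\Ub}{\overline{U_{\ge 0}}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Total positivity in maximal affine Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

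\begin{abstract}
We determine the totally nonnegative part, defined by the canonical basis, of the maximal unipotent group of every untwisted affine type other than $A_1^{(1)}$. It is the closure of Lusztig's monoid of finite products. Its elements are exactly the monodromies of linear differential equations whose coefficients are nonnegative combinations of Chevalley generators. In particular, every totally nonnegative formal loop is an entire function. In the simply laced types we deduce that the totally nonnegative thick flag manifold is the closure of the thin one, and that generalized minors of totally nonnegative loops have only real zeros. We also show that the main theorem is false in type $A_1^{(1)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The theory of total positivity}
A real matrix is totally nonnegative if it has no negative minor. Two classical theorems describe such matrices by generators. The first is due to Whitney \cite{Wh} and Loewner \cite{Lo}: a finite upper unitriangular matrix is totally nonnegative if and only if it is a product of Chevalley generators $x_i(a)$ with $a\ge0$. The second is due to Edrei \cite{Ed} and Thoma \cite{Th}, and builds on \cite{AESW}. It says that the Toeplitz matrix of a series $f\in 1+t\R[[t]]$ is totally nonnegative if and only if
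\begin{equation}\label{eq:ET}
f(t)=e^{\gamma t}\prod_{k\ge1}\frac{1+\xi_kt}{1-\xi'_kt},\qquad \gamma,\xi_k,\xi_k'\ge0,\quad \sum_k(\xi_k+\xi_k')<\infty .
\end{equation}

Lusztig \cite{Lu94} extended total positivity to split reductive groups, where the dual canonical basis takes over the role of the minors. He later attached a monoid to any Kac--Moody root datum and any semifield \cite{Lu19}. Bao and He \cite{BH} constructed the flag manifolds on which these monoids act, and decomposed them into cells. Over $\R_{>0}$, their result contains the Whitney--Loewner theorem for \emph{minimal} Kac--Moody groups: a unipotent element with nonnegative canonical coordinates lies in Lusztig's monoid
\[
U_{\ge0}=\{x_{j_1}(a_1)\cdots x_{j_\ell}(a_\ell)\mid \ell\ge0,\ a_1,\dots,a_\ell>0\}.
\]

\subsection{Maximal Kac--Moody groups}
The canonical coordinates $b^*$ are also defined on the \emph{maximal} unipotent group $\Um$. So there is a second monoid
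\[
\Um_{\ge0}=\{u\in\Um\mid b^*(u)\ge0\text{ for all }b\}.
\]
It is natural to ask what its elements are. One expects an answer that combines the two classical theorems, since limits of products must now occur and poles may occur.

The closest earlier work is that of Lam and Pylyavskyy \cite{LP1,LP2} on the loop group of $GL_n$, with positivity defined by the minors of an infinite periodic matrix. They split off infinite products of ``whirls'', of ``curls'' and of Chevalley generators. What remains is a ``regular'' factor, which is not classified in those papers. Their methods use the matrices of type $A$. As Bao and He point out in \cite[\S1.2]{BH}, that theory looks quite different from the theory for minimal groups. See \cite{Ri} for a recent account of the Toeplitz case.

\subsection{Main results}
Let $G$ be a split, simply connected, simple group over $\R$, with Coxeter number $h$. Let $I$ be the set of nodes of its affine Dynkin diagram. The maximal unipotent group of the corresponding untwisted affine type is the group of formal loops
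\[
\Um=\{u(z)\in G(\R[[z]])\mid u(0)\in U_0^+\},
\]
where $U_0^+$ is the standard maximal unipotent subgroup of $G$. It has the topology of coefficientwise convergence, and Chevalley generators $x_j(a)=\exp(aE_j)$ for $j\in I$. If $G$ is not simply laced, we define $\Um_{\ge0}$ by folding, as is done in \cite{BH} (see \S\ref{sec:fold}).

\begin{theorem}\label{thm:main}
Suppose that $G$ has rank at least $2$. For $u\in\Um$, the following conditions are equivalent.
\begin{enumerate}
\item (Positivity) $u\in\Um_{\ge0}$.
\item (Approximation) $u$ lies in the closure $\Ub$ of Lusztig's monoid.
\item (Monodromy) There are bounded measurable functions $a_j:[0,1]\to\R_{\ge0}$ such that $u=g(1)$, where
\[
g'(t)=g(t)\sum_{j\in I}a_j(t)E_j,\qquad g(0)=1 .
\]
\end{enumerate}
If they hold, then $u(z)$ is an entire function of order at most $1/h$.
\end{theorem}

No convergence is assumed in (1). Thus the poles in \eqref{eq:ET} have no counterpart here, and the maximal theory is just the closure of the minimal one. The choice of positivity matters. For $G=SL_4$ and $E=\sum_jE_j$, the loop $(1+E)(1-E)^{-1}$ is a whirl times a curl, so it is totally nonnegative in the sense of \cite{LP1}. It has a pole, so it is not in $\Um_{\ge0}$.

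The assumption on the rank cannot be removed.

\begin{theorem}\label{thm:rank1}
For $G=SL_2$, that is, in type $A_1^{(1)}$, we have $\Ub\subsetneq\Um_{\ge0}$.
\end{theorem}

So we decide, in every untwisted affine type, whether Lusztig's monoid is dense in $\Um_{\ge 0}$. We do not treat the twisted affine types or the indefinite types.

\subsection{Applications}
In the following three statements, $G$ is simply laced of rank at least $2$.

\begin{corollary}[See \S\ref{sec:thick}]\label{cor:thick}
The totally nonnegative part of the thick affine flag manifold is the closure of the flag manifold $\cB(\R_{>0})$ of \cite{BH}.
\end{corollary}

\begin{corollary}[See \S\ref{sec:zeros}]\label{cor:zeros}
There are signs $\ep_i$, alternating along the Dynkin diagram of $G$, with the following property. For $u\in\Um_{\ge0}$, every generalized minor of $u(z)$ in the $i$-th fundamental representation either vanishes identically or has all its zeros on the ray $-\ep_i\R_{\ge0}$.
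\end{corollary}

By Lusztig's positivity theorem, a nonnegative combination of dual canonical basis elements is nonnegative on every monomial in the $E_j$. We obtain a converse in the style of P\'olya's theorem on positive forms. Put $p=\sum_jE_j^*$.

\begin{corollary}[See \S\ref{sec:polya}]\label{cor:polya}
Let $f$ be a regular function on $\Um$, homogeneous of degree $d$. Suppose that $\langle f,E_{j_1}\cdots E_{j_d}\rangle>0$ for all $j_1,\dots,j_d\in I$. Then for large $N$, the function $p^Nf$ is a nonnegative combination of dual canonical basis elements.
\end{corollary}

\subsection{The strategy}
Let $u$ have positive canonical coordinates. For each Weyl group element $w$, there is one point $u_w$ of a finite-dimensional cell that moves the flag $\dot wB^+$ in the same way as $u$. In section~\ref{sec:approx}, we show that $u_w$ lies in Lusztig's monoid, and that all its canonical coordinates are bounded by those of $u$. These points play the role of the convergents of a Stieltjes continued fraction. Their construction rests on the twist map of Berenstein and Zelevinsky \cite{BZ}, and is close to the projections onto strata of Fomin and Shapiro \cite{FS}. Letting $w$ go to infinity along translations, we get $x\in\Ub$ such that $x^{-1}u$ is a triangular loop.

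In section~\ref{sec:minors}, we remove the diagonal part of $x^{-1}u$. The work of Kashiwara and of Beck and Nakajima on extremal weight modules implies that each generalized minor of $u(z)$ has the form \eqref{eq:ET} in the variable $\pm z$. The sign alternates along the Dynkin diagram. Minors at adjacent nodes therefore have their poles on opposite rays, and a Pl\"ucker relation shows that there are no poles at all. This is where the rank is used.

In section~\ref{sec:proof}, we remove the unipotent part of $x^{-1}u$, after a small perturbation of $u$. Its simple root coordinates are entire functions of order less than $1/2$ that tend to zero along a ray, so they vanish. The inequalities between $x$ and $u$ then force $x=u$. The applications are in section~\ref{sec:app}. In section~\ref{sec:rank1}, we prove Theorem~\ref{thm:rank1} using Hecke algebras at $q=-1$.

\section{Groups and monoids}

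\subsection{Canonical bases}\label{sec:can}
Consider a Kac--Moody algebra with a symmetric Cartan matrix indexed by $I$. Let $W$ be its Weyl group. Let $G^{\min}$ be the minimal group, with its subgroups $U^\pm\subset B^\pm$. Let $\bU$ be the real enveloping algebra of the positive nilpotent subalgebra. It is generated by the $E_j$ and graded by $\deg E_j=1$. A \emph{word} is a monomial in the $E_j$.

Let $\bB$ be the canonical basis of $\bU$, that is, the specialization of Lusztig's basis at $v=1$. It contains $1$ and the $E_j$. By \cite[Theorem 14.4.13]{Lu93}, the structure constants of the product and the coproduct are nonnegative, and lie in $\mathbb N[v^{\pm1}]$ before specialization. In particular, every word is a nonnegative combination of $\bB$. Since the words span $\bU$, every $b\in\bB$ occurs in some word.

Let $\cO$ be the graded dual of $\bU$. It is a polynomial ring, with basis $\bB^*=\{b^*\}$ dual to $\bB$. The group $\Um$ consists of the algebra homomorphisms $\cO\to\R$, with the topology of pointwise convergence. We view $u\in\Um$ as the group-like element $\sum_bb^*(u)\,b$ of the completion $\widehat\bU$.

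For $x,y\in\widehat\bU$, write $x\le y$ if $b^*(x)\le b^*(y)$ for all $b$. This order is preserved by multiplication by elements $\ge0$. Hence $\Um_{\ge0}=\{u\in\Um\mid u\ge0\}$ is a closed monoid containing $U_{\ge0}$. Let $\Um_{>0}$ be the subset where all the $b^*$ are positive.

Each $E_j^*$ is a homomorphism $\Um\to(\R,+)$, and so is $p=\sum_jE_j^*$. The function $p^N$ takes the value $N!$ on every word of degree $N$.

\begin{lemma}\label{lem:p}
We have $p^N=\sum_{\deg b=N}m_b\,b^*$ with all $m_b>0$. Consequently, if $x,u\in\Um$ satisfy $x\le u$ and $p(x)=p(u)$, then $x=u$.
\end{lemma}

\begin{proof}
The number $m_b$ is the sum of the coefficients of the tensors $E_{j_1}\otimes\dots\otimes E_{j_N}$ in the iterated coproduct of $b$. Before specialization, these coefficients lie in $\mathbb N[v^{\pm1}]$. Up to nonzero scalars, they are the pairings of $b$ with the words under Lusztig's nondegenerate form. So they are not all zero, and $m_b>0$. The second statement follows from $\sum_{\deg b=N}m_b\,(b^*(u)-b^*(x))=0$.
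\end{proof}

\subsection{Limits of products}
The next lemma is standard, and holds for any Cartan matrix.

\begin{lemma}\label{lem:ode}
Conditions (2) and (3) of Theorem~\ref{thm:main} are equivalent.
\end{lemma}

\begin{proof}
The endpoint $g(1)$ is the sum of all words $E_{j_1}\cdots E_{j_N}$, with coefficients
\[
\int_{0<t_1<\dots<t_N<1}a_{j_1}(t_1)\cdots a_{j_N}(t_N)\,dt_1\cdots dt_N .
\]
By induction on $N$, these integrals are continuous on bounded subsets of $L^\infty([0,1])^I$ for the weak-$*$ topology.

An element $x\in U_{\ge0}$ is the endpoint for step functions $a_j$ with disjoint supports and $\sum_ja_j=p(x)$. Since $p$ is bounded along a convergent sequence, weak-$*$ compactness shows that (2) implies (3). Conversely, any bounded nonnegative tuple $(a_j)$ is the weak-$*$ limit of a bounded sequence of tuples of nonnegative step functions with disjoint supports. So (3) implies (2).
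\end{proof}

\subsection{Loop groups}\label{sec:loop}
From now on, $G$ is simply laced unless we say otherwise. Let $\fg_0$ be its Lie algebra, with Chevalley generators $e_i,f_i$ for $i\in I_0$ and positive nilpotent subalgebra $\fn_0^+$. Let $W_0$ be its Weyl group, $\theta$ its highest root, and $\rho^\vee$ the half sum of its positive coroots. We write $i\sim j$ for adjacent nodes of $I_0$.

We apply \S\ref{sec:can} to the affine diagram $I=I_0\sqcup\{0\}$. The positive nilpotent subalgebra is $\fn_0^+\oplus z\fg_0[z]$. Its generators are $E_i=e_i$ for $i\in I_0$, and $E_0=z\,e_{-\theta}$ for a fixed root vector $e_{-\theta}$. The variable $z$ has weight $\delta$ and degree $h$. This identifies $\Um$ with the group of formal loops in the introduction. For any finite-dimensional $G$-module $V$, the algebra $\widehat\bU$ acts on $V[[z]]$.

Call an entire function \emph{slow} if it is bounded by $C\exp(C|z|^{1/h})$ for some $C$.

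\begin{lemma}\label{lem:slow}
Let $x\in\Ub$. Then $x(z)$ is an entire function with values in $G(\C)$, and all matrix coefficients of $x(z)^{\pm1}$ are slow. A convergent sequence in $\Ub$ converges locally uniformly in $z$.
\end{lemma}

\begin{proof}
Write $z=\zeta^h$ with $|\zeta|\ge1$. On a finite-dimensional module, the operator $D=\zeta^{\rho^\vee}$ satisfies $DE_j(z)D^{-1}=\zeta E_j(1)$ for all $j\in I$. Hence for $x\in U_{\ge0}$ we have
\[
\|x(z)^{\pm1}\|\le\|D\|\,\|D^{-1}\|\exp(C_0\,p(x)\,|\zeta|),
\]
where $C_0$ depends only on the module. The norms $\|D^{\pm1}\|$ grow polynomially in $|\zeta|$. The lemma now follows from the maximum principle and Montel's theorem.
\end{proof}

\section{Approximation by finite cells}\label{sec:approx}

In \S\ref{sec:based} and \S\ref{sec:uw}, the Cartan matrix is any symmetric one.

\subsection{Two based subspaces}\label{sec:based}
For a dominant weight $\lambda$, let $V(\lambda)$ be the integrable highest weight module. Let $\eta_{w\lambda}$ be its canonical basis vector of weight $w\lambda$. Fix a regular dominant weight $\rho$, and fix $w\in W$. We use the following known results.

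(a) For $b\in\bB$, the vector $b\,\eta_{w\lambda}$ is zero or lies in the canonical basis of $V(\lambda)$, and the nonzero vectors obtained in this way are distinct \cite[\S8.2]{Ka94}.

Let $A_w\subset\cO$ be the span of the matrix coefficients of the maps $u\mapsto u\,\eta_{w\lambda}$, for all dominant $\lambda$. It is the coordinate ring of the Schubert cell $B^+\dot wB^+/B^+$, pulled back along $u\mapsto u\dot wB^+$. By (a), it is spanned by a subset of $\bB^*$. Also by (a), the coefficient $\Delta_w(u)$ of $\eta_\rho$ in $u\,\eta_{w\rho}$ is an element of $\bB^*$.

(b) Let $N_w=U^+\cap B^-\dot w^{-1}B^-$, and let $J_w\subset\cO$ be the ideal of functions vanishing on $N_w$. Then $J_w$ is spanned by a subset of $\bB^*$.

Indeed, $J_w$ is the annihilator of the monomials $E_{j_1}^{k_1}\cdots E_{j_\ell}^{k_\ell}$, where $s_{j_1}\cdots s_{j_\ell}$ is a reduced expression of $w^{-1}$. Their span is spanned by a subset of $\bB$, by \cite[Proposition 3.2.5]{Ka93}.

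(c) The map $x\mapsto x\dot wB^+$ is an isomorphism from $N_w$ onto the open subset $\Delta_w\ne0$ of the Schubert cell. In other words, restriction identifies $A_w[\Delta_w^{-1}]$ with the coordinate ring of $N_w$. See \cite[\S8]{GLS}, and also \cite{KO}.

(d) If $x\in U^+(\R)$ and $x\ge0$, then $x\in U_{\ge0}$.

This is a case of the theorem of Bao and He \cite[Theorem 3.6]{BH}. That theorem says that a real point of $G^{\min}/B^+$ with nonnegative canonical coordinates in $V(\rho)$ lies in a positive Marsh--Rietsch cell. The cells inside $U^-B^+/B^+$ consist of the points $y_{j_1}(a_1)\cdots y_{j_\ell}(a_\ell)B^+$ with all $a_k>0$. To get (d), apply this to the image of $x$ under the involution that exchanges $x_j(a)$ and $y_j(a)$.

\subsection{The element $u_w$}\label{sec:uw}
Let $u\in\Um_{>0}$. Then $\Delta_w(u)>0$. By (c), there is a unique $u_w\in N_w(\R)$ with $u_w\dot wB^+=u\dot wB^+$. All functions in $A_w$ take the same values at $u$ and at $u_w$.

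\begin{proposition}\label{prop:uw}
We have $u_w\in U_{\ge0}$ and $u_w\le u$.
\end{proposition}

\begin{proof}
Let $b\in\bB$. By (c), there is $k\ge0$ such that
\[
\Delta_w^k\,b^*=f+f',\qquad f\in A_w,\quad f'\in J_w .
\]
Again by (c), $A_w\cap J_w=0$. So $A_w$ and $J_w$ are spanned by disjoint subsets of $\bB^*$. The left-hand side is a nonnegative combination of $\bB^*$. Hence so are $f$ and $f'$.

Evaluating at $u_w$ gives $\Delta_w(u)^kb^*(u_w)=f(u)\ge0$. Evaluating at $u$ gives $\Delta_w(u)^kb^*(u)=f(u)+f'(u)\ge f(u)$. Thus $0\le u_w\le u$. By (d), $u_w\in U_{\ge0}$.
\end{proof}

\subsection{Passing to the limit}
We return to the setting of \S\ref{sec:loop}. For $i\in I_0$, let $V_i$ be the fundamental $G$-module with highest weight $\om_i$. For $\mu\in W_0\om_i$, let $v_\mu\in V_i$ be the extremal vector obtained from a fixed highest weight vector by applying divided powers of the $f_j$.

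\begin{proposition}\label{prop:limit}
Let $u\in\Um_{>0}$ and $y\in W_0$. There is $u^{(y)}\in\Ub$ such that $u^{(y)}\le u$, and such that for all $i\in I_0$ and $\mu=y\om_i$ we have
\[
u\,v_\mu=\varphi_\mu(z)\,u^{(y)}v_\mu\qquad\text{with }\varphi_\mu\in1+z\R[[z]].
\]
\end{proposition}

\begin{proof}
Put $\beta=-y(2\rho^\vee)$. Let $w_N\in W$ be the translation that acts on loops as conjugation by $z^{N\beta}$. The set $\{x\in\Um\mid0\le x\le u\}$ is compact and metrizable. By Proposition~\ref{prop:uw}, a subsequence of $u_{w_N}$ converges to some $u^{(y)}\in\Ub$ with $u^{(y)}\le u$.

The element $n_N=u_{w_N}^{-1}u$ fixes the flag $\dot w_NB^+$. Hence $z^{-N\beta}n_Nz^{N\beta}\in G(\R[[z]])$. Let $\nu\ne\mu$ be a weight of $V_i$. Then $\langle\beta,\nu-\mu\rangle\ge1$, so the component of weight $\nu$ of $n_Nv_\mu$ is divisible by $z^N$. In the limit, $(u^{(y)})^{-1}u$ multiplies $v_\mu$ by a power series. The constant term of this series is $1$, because elements of $\Um$ are unipotent at $z=0$.
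\end{proof}

\section{Generalized minors}\label{sec:minors}

In this section, $G$ is simply laced of rank at least $2$. For $x\in\widehat\bU$ and $\mu,\mu'\in W_0\om_i$, let $\Delta_{\mu',\mu}(x)\in\R[[z]]$ be the coefficient of $v_{\mu'}$ in $x\,v_\mu$. For $x\in\Um$, these are the generalized minors of $x(z)$. We call them the \emph{minors of type $i$}.

\subsection{Extremal weight modules}
Let $\varpi_i$ be the fundamental weight of level zero. Let $V(m\varpi_i)$ be Kashiwara's extremal weight module for the quantum affine algebra, with its global basis. A \emph{classical weight} is a weight modulo $\delta$. For $\mu\in W_0\om_i$, let $\bv_{m,\mu}$ be the extremal vector of classical weight $m\mu$ obtained from the generator by divided powers of the $F_j$, $j\in I_0$. We use the following known results.

(a) A canonical basis element of the positive half of the quantum group sends $\bv_{m,\mu}$ to zero or to a global basis vector \cite[Proposition 8.2.2]{Ka94}.

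(b) The classical weights of $V(\varpi_i)$ lie in the convex hull of $W_0\om_i$. This module has an automorphism $z_i$ of weight $\delta$ that commutes with the Chevalley generators. The global basis vectors of classical weight $\mu$ are the $z_i^k\bv_{1,\mu}$ with $k\in\mathbb Z$ \cite[\S5]{Ka02}.

(c) There is a module homomorphism $V(m\varpi_i)\to V(\varpi_i)^{\otimes m}$ with $\bv_{m,\mu}\mapsto\bv_{1,\mu}^{\otimes m}$. It sends each global basis vector of classical weight $m\mu$ to
\[
\chi(z_{i,1},\dots,z_{i,m})\,\bv_{1,\mu}^{\otimes m},
\]
where $\chi$ is an irreducible character of $GL_m$ and $z_{i,a}$ is $z_i$ acting on the $a$-th factor. For $\mu=\om_i$, see \cite{Na} and \cite[Theorem 4.16]{BN}. The other cases follow by applying divided powers.

Now specialize at $v=1$. Then $V(\varpi_i)$ becomes a quotient of the global Weyl module of highest weight $\om_i$. The evaluation module $V_i[z^{\pm1}]$ is another quotient. The top classical weight space of the global Weyl module is one-dimensional in each $\delta$-degree \cite{CP}. So both quotient maps are bijective on the classical weight spaces with weights in $W_0\om_i$. We may therefore compute $\Delta_{\mu',\mu}$ in $V(\varpi_i)$, with $\bv_{1,\mu}$ in place of $v_\mu$. Under this identification, $z_i=c_iz$ for some $c_i\in\R^\times$. Let $\ep_i$ be the sign of $c_i$.

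\begin{proposition}\label{prop:PF}
Let $\mu,\mu'\in W_0\om_i$, and put $t=\ep_iz$.
\begin{enumerate}
\item If $x\in\widehat\bU$ and $x\ge0$, then $\Delta_{\mu',\mu}(x)\in\R_{\ge0}[[t]]$.
\item If $u\in\Um_{>0}$, then $\Delta_{\mu',\mu}(u)=c\,t^kf(t)$, where $c>0$, $k\ge0$, and $f$ is of the form \eqref{eq:ET}.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from (a) and (b).

We prove (2). The space $\bU v_\mu$ contains $z^kv_{\mu'}$ for large $k$. So $\Delta_{\mu',\mu}(b)\ne0$ for some $b\in\bB$. By (1) there is no cancellation, so $\Delta_{\mu',\mu}(u)=c\,t^kf(t)$ with $c>0$ and $f=1+f_1t+\cdots$.

By (a), the vector $u\,\bv_{m,\mu}$ is a nonnegative formal combination of global basis vectors. Since $u$ is group-like, its image under the map in (c) is $(u\,\bv_{1,\mu})^{\otimes m}$. The weight $\mu'$ is a vertex of the weight polytope. So the component of this image of classical weight $m\mu'$ is
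\[
c^m(t_1\cdots t_m)^kf(t_1)\cdots f(t_m)\,\bv_{1,\mu'}^{\otimes m},\qquad t_a=z_{i,a}/|c_i| .
\]
By (c), the series $f(t_1)\cdots f(t_m)$ is a nonnegative combination of Schur polynomials. The coefficient of the Schur polynomial of a partition $\lambda$ is $\det(f_{\lambda_a-a+a'})_{1\le a,a'\le m}$. These determinants are therefore nonnegative for all $m$ and $\lambda$. By the Littlewood--Richardson rule, so are all minors of the Toeplitz matrix of $f$. The Edrei--Thoma theorem gives \eqref{eq:ET}.
\end{proof}

\subsection{The signs $\ep_i$}

\begin{lemma}\label{lem:signs}
\begin{enumerate}
\item For $i\in I_0$, there are a word $M$ of degree $h-1$ and $\kappa>0$ such that $Mv_{\om_i}=\kappa\,\ep_iz\,v_{s_i\om_i}$.
\item If $i\sim j$, then $\ep_j=-\ep_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be a positive root of $G$, and let $e_{-\alpha}$ be a root vector. By the PBW theorem, $\bU/\bU\fn_0^+$ is spanned in weight $\delta-\alpha$ by $ze_{-\alpha}$. The words span $\bU$. So there are a word $M$ of weight $\delta-\alpha$ and $c\ne0$ such that $M$ acts as $c\,ze_{-\alpha}$ on \emph{every} vector killed by $\fn_0^+$.

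For (1), take $e_{-\alpha}=f_i$. Then $Mv_{\om_i}=cz\,v_{s_i\om_i}$. Proposition~\ref{prop:PF}(1) shows that $c$ has sign $\ep_i$.

For (2), take $e_{-\alpha}=[f_j,f_i]$. Then $e_{-\alpha}v_{\om_i}=f_jf_iv_{\om_i}$ and $e_{-\alpha}v_{\om_j}=-f_if_jv_{\om_j}$. Hence
\[
E_iE_jM\,v_{\om_i}=cz\,v_{\om_i},\qquad E_jE_iM\,v_{\om_j}=-cz\,v_{\om_j}.
\]
Both operators are words. By Proposition~\ref{prop:PF}(1), $c$ has sign $\ep_i$ and $-c$ has sign $\ep_j$.
\end{proof}

\subsection{Absence of poles}

\begin{proposition}\label{prop:entire}
Let $u\in\Um_{>0}$. Every minor of $u$ of type $j$ is an entire function of the form
\[
c\,t^k\prod_{a\ge1}(1+\xi_at),\qquad t=\ep_jz,\quad c>0,\quad \xi_a\ge0,\quad\sum_a\xi_a<\infty .
\]
\end{proposition}

\begin{proof}
Choose $i\sim j$. This is possible because the rank is at least $2$. For $y,y'\in W_0$, we have the following identity on $G$, for suitable signs \cite[Theorem 1.17]{FZ}:
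\begin{equation}\label{eq:plucker}
\prod_{l\sim i}\Delta_{y'\om_l,\,y\om_l}
=\pm\Delta_{y'\om_i,\,y\om_i}\Delta_{y's_i\om_i,\,ys_i\om_i}
\pm\Delta_{y's_i\om_i,\,y\om_i}\Delta_{y'\om_i,\,ys_i\om_i}.
\end{equation}
Evaluate it at $u(z)$. By Proposition~\ref{prop:PF}(2), all the minors are meromorphic on $\C$, so \eqref{eq:plucker} is an identity of meromorphic functions. We restrict it to the ray $z=-\ep_ir$ with $r>0$.

For a minor of type $i$, the variable $t$ equals $-r$ on this ray. A function of the form \eqref{eq:ET} has no pole there, and satisfies $|f(-r)|\le\prod_a(1+\xi_ar)\le e^{o(r)}$. So the right-hand side of \eqref{eq:plucker} has no pole on the ray, and is bounded by $e^{o(r)}$ as $r\to\infty$.

For a minor of type $l\sim i$, the variable $t$ equals $+r$, by Lemma~\ref{lem:signs}(2). So no factor on the left-hand side has a zero on the ray, and all poles of these factors lie on the ray. Since the product has no pole, every parameter $\xi_a'$ of every factor is zero. The product is then at least a positive constant times $e^{(\sum_l\gamma_l)r}$ for $r\ge1$, where the $\gamma_l$ are the exponential parameters of the factors. So these vanish too.

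Every minor of type $j$ occurs on the left-hand side for some $y,y'$. This proves the proposition.
\end{proof}

\subsection{Extremal columns}

\begin{proposition}\label{prop:columns}
In Proposition~\ref{prop:limit}, all the series $\varphi_\mu$ are equal to $1$. In particular, for $u\in\Um_{>0}$, every vector $u\,v_\mu$ is a slow entire function.
\end{proposition}

\begin{proof}
Let $\mu=y\om_i$. We first show that

(a) $\varphi_\mu$ is entire.

For all $\mu'\in W_0\om_i$, we have $\Delta_{\mu',\mu}(u)=\varphi_\mu\,\Delta_{\mu',\mu}(u^{(y)})$. Both minors are entire, by Proposition~\ref{prop:entire} and Lemma~\ref{lem:slow}. At each $z_0\in\C$, we have $u^{(y)}(z_0)\in G(\C)$. By the Bruhat decomposition, some $\Delta_{\mu',\mu}(u^{(y)})$ is nonzero at $z_0$. So $\varphi_\mu$ is meromorphic and has no pole. This proves (a).

Next we show that

(b) $u(z)$ is an entire function with values in $G(\C)$.

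By (a), all the vectors $u\,v_\mu$ are entire. Since $G$ is simply laced, every root vector of $\fg_0$ is an extremal vector of the adjoint representation. Embed this representation in a tensor product of fundamental ones. Then each root vector becomes a tensor product of vectors $v_\mu$, up to a scalar. So $\Ad u(z)$ sends each root vector to an entire function. The root vectors generate $\fg_0$, so $\Ad u(z)$ is entire. Its values lie in $\Ad G(\C)$, which is Zariski closed in the space of endomorphisms of $\fg_0\otimes\C$. Since $\C$ is simply connected, this map lifts to an entire map to $G(\C)$ with value $u(0)$ at $0$. The Taylor series of the lift is $u(z)$. This proves (b).

By (b), the vector $u(z)v_\mu$ never vanishes. So $\varphi_\mu$ has no zeros. Thus $\Delta_{\mu,\mu}(u)$ and $\Delta_{\mu,\mu}(u^{(y)})$ have the same zeros, with multiplicities, and both equal $1$ at the origin. By Proposition~\ref{prop:entire}, the first is the product of genus zero over these zeros. The second has order at most $1/h<1$, so it is the same product by Hadamard's theorem. Hence $\varphi_\mu=1$. The last statement follows from Lemma~\ref{lem:slow}.
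\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{A perturbation}
Let $G$ be simply laced of rank at least $2$. Then $h\ge3$. Fix $u\in\Um_{\ge0}$. For $s>0$, put
\[
u_s=u\exp(sE),\qquad E=\sum_{j\in I}E_j .
\]
The power $E^N$ is the sum of all words of degree $N$. So $\exp(sE)\in\Um_{>0}$. Since $u\ge1$, we have $u_s\ge\exp(sE)$, and so $u_s\in\Um_{>0}$.

Fix $i\in I_0$. For $r>0$, put
\[
a_s(r)=\Delta_{\om_i,\om_i}(u_s)\big|_{z=\ep_ir},\qquad
c_s(r)=\Delta_{\om_i,s_i\om_i}(u_s)\big|_{z=\ep_ir}.
\]
By Proposition~\ref{prop:PF}(1), we have $a_s(r)\ge1$ and $c_s(r)\ge0$.

\begin{lemma}\label{lem:decay}
For fixed $s>0$, we have $c_s(r)/a_s(r)=O(r^{-1/h})$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $\tau_N\ge0$ be the value of $\Delta_{\om_i,\om_i}(uE^N)\,s^N/N!$ at $z=\ep_ir$. All series involved have nonnegative coefficients in $\ep_iz$, so they may be rearranged. We get
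\[
\sum_N\tau_N=a_s(r),\qquad \sum_N2^N\tau_N=a_{2s}(r).
\]
Put $\zeta=r^{1/h}$. By Proposition~\ref{prop:columns} applied to $u_{2s}$, there is $C>0$ such that $a_{2s}(r)\le e^{C\zeta}$ for $r\ge1$.

Take $M$ and $\kappa$ as in Lemma~\ref{lem:signs}(1). Then $M\le E^{h-1}$, so $u_sM\le u_sE^{h-1}$. Apply $\Delta_{\om_i,\om_i}$ and use Proposition~\ref{prop:PF}(1). This gives
\[
\kappa\,r\,c_s(r)\le\Delta_{\om_i,\om_i}(u_sE^{h-1})\big|_{z=\ep_ir}\le s^{1-h}\sum_NN^{h-1}\tau_N .
\]
We split the sum at $N=2C\zeta$. The terms with $N\le2C\zeta$ contribute at most $(2C\zeta)^{h-1}a_s(r)$. For $r$ large and $N>2C\zeta$, we have $N^{h-1}2^{-N}\le e^{-N/2}\le e^{-C\zeta}$. So the other terms contribute at most $e^{-C\zeta}a_{2s}(r)\le1\le a_s(r)$. Therefore $c_s(r)/a_s(r)=O(\zeta^{h-1}/r)=O(r^{-1/h})$.
\end{proof}

\subsection{The simply laced case}\label{sec:sl}

\begin{theorem}\label{thm:us}
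Let $G$ be simply laced of rank at least $2$. Let $u\in\Um_{\ge0}$ and $s>0$. Then $u_s=u_s^{(1)}$, where $u_s^{(1)}\in\Ub$ is the element given by Proposition~\ref{prop:limit} for $y=1$.
\end{theorem}

\begin{proof}
Put $x=u_s^{(1)}$ and $n=x^{-1}u_s$. By Proposition~\ref{prop:columns}, $n$ fixes every $v_{\om_i}$. So $n\in U_0^+(\R[[z]])$. In particular, $E_0^*(n)=0$. For $i\in I_0$, we have
\[
n\,v_{s_i\om_i}=v_{s_i\om_i}+n_i(z)\,v_{\om_i},\qquad n_i(0)=E_i^*(n).
\]
We show that

(a) $n_i=0$ for all $i\in I_0$.

By Lemma~\ref{lem:slow} and Proposition~\ref{prop:columns}, the vector $x^{-1}u_sv_{s_i\om_i}$ is slow. So $n_i$ is an entire function of order at most $1/h<1/2$.

Apply $x$ to the displayed equation and take the coefficient of $v_{\om_i}$. Since $xv_{\om_i}=u_sv_{\om_i}$, we get
\[
n_i\,\Delta_{\om_i,\om_i}(u_s)=\Delta_{\om_i,s_i\om_i}(u_s)-\Delta_{\om_i,s_i\om_i}(x).
\]
We have $0\le x\le u_s$. By Proposition~\ref{prop:PF}(1), it follows that
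\[
0\le n_i(\ep_ir)\le c_s(r)/a_s(r)\qquad\text{for }r>0.
\]
By Lemma~\ref{lem:decay}, $n_i$ tends to $0$ along a ray. An entire function of order less than $1/2$ that is bounded on a ray is constant, by the Phragm\'en--Lindel\"of principle \cite[Chapter 3]{Bo}. This proves (a).

By (a), $E_j^*(n)=0$ for all $j\in I$. Hence $p(x)=p(u_s)$. Since $x\le u_s$, Lemma~\ref{lem:p} gives $x=u_s$.
\end{proof}

Letting $s\to0$, we obtain $\Um_{\ge0}\subset\Ub$. The other inclusion holds because $\Um_{\ge0}$ is closed and contains $U_{\ge0}$. Together with Lemmas~\ref{lem:ode} and~\ref{lem:slow}, this proves Theorem~\ref{thm:main} for simply laced $G$.

\subsection{Folding}\label{sec:fold}
Suppose that $G$ is not simply laced. Then $G=\dot G^\sigma$, where $\dot G$ has type $A_{2m-1}$ $(m\ge2)$, $D_m$ $(m\ge4)$ or $E_6$, and $\sigma$ is a pinned automorphism. The two groups have the same Coxeter number. We mark the objects attached to $\dot G$ with a dot.

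The automorphism $\sigma$ fixes the affine node, and no two nodes in a $\sigma$-orbit are adjacent. We have $\Um=(\dot U^{\max})^\sigma$, and each generator $E_j$ is the sum of the generators in an orbit. By definition,
\[
\Um_{\ge0}=(\dot U^{\max}_{\ge0})^\sigma .
\]
This is a closed monoid containing $U_{\ge0}$.

Let $u\in\Um_{\ge0}$ and $s>0$. Then $u_s$ is fixed by $\sigma$. By Theorem~\ref{thm:us}, it is a limit of elements $(u_s)_{w}\in\dot U_{\ge0}$, where $w$ runs through translations by multiples of $2\rho^\vee$. These translations are fixed by $\sigma$. By the uniqueness in \S\ref{sec:uw}, so are the elements $(u_s)_w$. By \cite[Theorem 5.1]{BH}, we have $(\dot U_{\ge0})^\sigma=U_{\ge0}$. Hence $u_s\in\Ub$, and so $u\in\Ub$.

Lemma~\ref{lem:ode} gives the equivalence with (3). The bound on the order follows from Lemma~\ref{lem:slow} for $\dot G$. This completes the proof of Theorem~\ref{thm:main}.

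\section{Applications}\label{sec:app}

In this section, $G$ is simply laced of rank at least $2$.

\subsection{The thick flag manifold}\label{sec:thick}
For dominant $\lambda$, let $V^-(\lambda)$ be the integrable module with lowest weight $-\lambda$ and lowest weight vector $\eta^-_\lambda$. Let $\widehat V^-(\lambda)$ be the product of its weight spaces. The real points of Kashiwara's thick flag manifold \cite{Ka89} form the set
\[
\widehat\cB=\bigsqcup_{w\in W}\Um\dot wB^-/B^- .
\]
It has an action of $G^{\min}$ and contains the thin flag manifold $G^{\min}/B^-$. It embeds equivariantly in $\prod_\lambda\mathbb P(\widehat V^-(\lambda))$, and we give it the induced topology.

Let $\widehat\cB_{\ge0}$ be the set of points whose line in each $\widehat V^-(\lambda)$ is spanned by a vector with nonnegative canonical coordinates. This set is closed. After exchanging $B^+$ and $B^-$, its intersection with the thin flag manifold is $\cB(\R_{>0})$, by \cite[Lemma 3.4 and Theorem 3.6]{BH}.

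\begin{proof}[Proof of Corollary~\ref{cor:thick}]
Let $F\in\widehat\cB_{\ge0}$. Suppose first that $F=uB^-$ with $u\in\Um$. Each $b^*(u)$ is a coordinate of $u\,\eta^-_\lambda$ for large $\lambda$, and the coordinate of $\eta^-_\lambda$ is $1$. So $u\in\Um_{\ge0}$. By Theorem~\ref{thm:main}, $F$ is a limit of points of $U_{\ge0}B^-/B^-\subset\cB(\R_{>0})$.

In general, let $F\in\Um\dot wB^-/B^-$, and let $w=s_{j_1}\cdots s_{j_\ell}$ be a reduced expression. For $a>0$, put
\[
F_a=y_{j_\ell}(a)\cdots y_{j_1}(a)\,F .
\]
The elements $y_j(a)$ act on $V^-(\lambda)$ by nonnegative matrices in the canonical basis \cite[Theorem 22.1.7]{Lu93}. So $F_a\in\widehat\cB_{\ge0}$. The coordinate of $F$ at the extremal vector of weight $-w\lambda$ is nonzero. It contributes to the coordinate of $F_a$ at $\eta^-_\lambda$, and there is no cancellation. Hence $F_a\in\Um B^-/B^-$, and the first case applies to $F_a$. Finally, $F_a\to F$ as $a\to0$.
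\end{proof}

\subsection{Zeros of minors}\label{sec:zeros}

\begin{proof}[Proof of Corollary~\ref{cor:zeros}]
The signs alternate by Lemma~\ref{lem:signs}. The statement holds for $u_s$ by Proposition~\ref{prop:entire}. By Theorem~\ref{thm:main} and Lemma~\ref{lem:slow}, $u_s(z)\to u(z)$ locally uniformly as $s\to0$. Now apply Hurwitz's theorem.
\end{proof}

\subsection{A P\'olya theorem}\label{sec:polya}
We use Krivine's representation theorem \cite{Kr}, in the following form. Let $S$ be a subsemiring of a commutative $\R$-algebra $A$, containing $\R_{\ge0}$. Suppose that for every $a\in A$, we have $c+a\in S$ for some $c\in\R$. If $f\in A$ is positive at every character of $A$ that is nonnegative on $S$, then $f\in S$.

\begin{proof}[Proof of Corollary~\ref{cor:polya}]
Let $A=\cO/(p-1)$, and let $S$ be the image of the cone spanned by $\bB^*$. By Lemma~\ref{lem:p}, $S$ contains both $b^*$ and $m_b^{-1}-b^*$. So the hypothesis on $S$ holds. The characters that are nonnegative on $S$ are the $u\in\Um_{\ge0}$ with $p(u)=1$.

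Choose $c>0$ such that $f-c\,p^d$ is nonnegative on all words. Then $f-c\,p^d$ is nonnegative on $U_{\ge0}$. By Theorem~\ref{thm:main}, it is nonnegative on $\Um_{\ge0}$. So $f\ge c$ at all the characters above, and $f\in S$.

Thus $f\equiv\sum_kf_k$ modulo $p-1$, where $f_k$ is a nonnegative combination of elements of $\bB^*$ of degree $k$. For large $N$, the element $p^Nf-\sum_kp^{N+d-k}f_k$ is homogeneous and divisible by $p-1$. So it is zero.
\end{proof}

\section{Type $A_1^{(1)}$}\label{sec:rank1}

In this section, $G=SL_2$. We construct a point of $\Um_{\ge0}$ that is not in $\Ub$.

\subsection{Hecke algebras}
Let $H_N$ be the complex Hecke algebra of the symmetric group $S_N$ with parameter $-1$. Its generators $T_1,\dots,T_{N-1}$ satisfy the braid relations and $(T_k+1)^2=0$. Let $H_N^{\mathrm{aff}}\supset H_N$ be the affine Hecke algebra of $GL_N$. We consider its finite-dimensional modules on which the Bernstein generators have eigenvalues $\pm1$. We use two known results.

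(a) The direct sum over $N$ of the real Grothendieck groups of these modules, with the induction product, is isomorphic to $\cO$. The simple modules correspond to $\bB^*$. The value of a class on a word is the dimension of the corresponding generalized weight space. This is Ariki's theorem \cite{Ar}; see also \cite{LTV}.

(b) Every indecomposable $H_N$-module is projective relative to a parabolic subalgebra generated by pairwise commuting $T_k$ \cite{Du}.

\subsection{A projective module}
Let $\C^2$ have basis $0,1$. We write basis vectors of its tensor powers as strings. Define an operator $e$ on $\C^2\otimes\C^2$ by
\[
e(00)=0,\qquad e(01)=e(10)=01-10,\qquad e(11)=00 .
\]
Then $e^2=0$ and $e$ has rank $2$. The operator $e-1$ is a specialization of a solution of the braid equation in Hietarinta's list \cite{Hi}. Let $P_N=(\C^2)^{\otimes N}$, and let $e_k$ be $e$ acting on the factors $k$ and $k+1$.

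\begin{lemma}\label{lem:proj}
The operators $T_k=e_k-1$ make $P_N$ a projective and injective $H_N$-module.
\end{lemma}

\begin{proof}
Since $e_k^2=0$, the braid relation is equivalent to
\[
e_1e_2e_1+e_1=e_2e_1e_2+e_2
\]
on $P_3$. Both sides kill $000$, $001$, $010$ and $100$. Both send each of $011$, $101$ and $110$ to $000$. Both send $111$ to $100-010+001$. So $P_N$ is an $H_N$-module.

The space $\C^2\otimes\C^2$ is free over $\C[e]/(e^2)$. Hence $P_N$ is free over every subalgebra generated by pairwise commuting $T_k$. By (b), every indecomposable summand of $P_N$ is a summand of a module induced from a projective module. So $P_N$ is projective. It is injective because $H_N$ is a symmetric algebra.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank1}]
For an $H_N^{\mathrm{aff}}$-module $M$ as above, put
\[
u(M)=\dim\Hom_{H_N}(M,P_N).
\]
This is additive in exact sequences, since $P_N$ is injective. Restriction from affine to finite Hecke algebras commutes with parabolic induction. The restriction of $P_{N+N'}$ to $H_N\otimes H_{N'}$ is $P_N\boxtimes P_{N'}$. So $u$ is multiplicative, by Frobenius reciprocity. By (a), $u$ is a character of $\cO$ that is nonnegative on $\bB^*$. In other words, $u\in\Um_{\ge0}$.

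Let $L_N$ be a one-dimensional $H_N^{\mathrm{aff}}$-module on which all the $T_k$ act by $-1$ and the Bernstein generators act by alternating signs. The vector $00\cdots0\in P_N$ is killed by all the $e_k$. So $u(L_N)\ge1$ for all $N$.

On the other hand, the class $[L_N]\in\cO$ takes the value $1$ on one word and $0$ on the other words. So $p^N/N!-[L_N]$ is nonnegative on all words, and hence on $\Ub$. If $u$ were in $\Ub$, we would have $1\le p(u)^N/N!$ for all $N$. This is impossible.
\end{proof}

\begin{thebibliography}{AESW}

\bibitem[AESW]{AESW} M.~Aissen, A.~Edrei, I.~J.~Schoenberg and A.~Whitney, \emph{On the generating functions of totally positive sequences}, Proc. Nat. Acad. Sci. U.S.A. 37 (1951), 303--307.

\bibitem[Ar]{Ar} S.~Ariki, \emph{On the decomposition numbers of the Hecke algebra of $G(m,1,n)$}, J. Math. Kyoto Univ. 36 (1996), 789--808.

\bibitem[BH]{BH} H.~Bao and X.~He, \emph{Flag manifolds over semifields}, Algebra Number Theory 15 (2021), 2037--2069. Statement numbers refer to the 2020 preprint arXiv:2003.13209.

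\bibitem[BN]{BN} J.~Beck and H.~Nakajima, \emph{Crystal bases and two-sided cells of quantum affine algebras}, Duke Math. J. 123 (2004), 335--402.

\bibitem[BZ]{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Total positivity in Schubert varieties}, Comment. Math. Helv. 72 (1997), 128--166.

\bibitem[Bo]{Bo} R.~P.~Boas, \emph{Entire functions}, Academic Press, 1954.

\bibitem[CP]{CP} V.~Chari and A.~Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory 5 (2001), 191--223.

\bibitem[Du]{Du} J.~Du, \emph{The Green correspondence for the representations of Hecke algebras of type $A_{r-1}$}, Trans. Amer. Math. Soc. 329 (1992), 273--287.

\bibitem[Ed]{Ed} A.~Edrei, \emph{On the generating functions of totally positive sequences, II}, J. Analyse Math. 2 (1952), 104--109.

\bibitem[FS]{FS} S.~Fomin and M.~Shapiro, \emph{Stratified spaces formed by totally positive varieties}, Michigan Math. J. 48 (2000), 253--270.

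\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999), 335--380.

\bibitem[GLS]{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Kac--Moody groups and cluster algebras}, Adv. Math. 228 (2011), 329--433.

\bibitem[Hi]{Hi} J.~Hietarinta, \emph{Solving the two-dimensional constant quantum Yang--Baxter equation}, J. Math. Phys. 34 (1993), 1725--1756.

\bibitem[Ka89]{Ka89} M.~Kashiwara, \emph{The flag manifold of Kac--Moody Lie algebra}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 161--190.

\bibitem[Ka93]{Ka93} M.~Kashiwara, \emph{The crystal base and Littelmann's refined Demazure character formula}, Duke Math. J. 71 (1993), 839--858.

\bibitem[Ka94]{Ka94} M.~Kashiwara, \emph{Crystal bases of modified quantized enveloping algebra}, Duke Math. J. 73 (1994), 383--413.

\bibitem[Ka02]{Ka02} M.~Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math. J. 112 (2002), 117--175.

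\bibitem[KO]{KO} Y.~Kimura and H.~Oya, \emph{Twist automorphisms on quantum unipotent cells and dual canonical bases}, Int. Math. Res. Not. IMRN (2021), 6772--6847.

\bibitem[Kr]{Kr} J.-L.~Krivine, \emph{Anneaux pr\'eordonn\'es}, J. Analyse Math. 12 (1964), 307--326.

\bibitem[LP1]{LP1} T.~Lam and P.~Pylyavskyy, \emph{Total positivity in loop groups, I: Whirls and curls}, Adv. Math. 230 (2012), 1222--1271.

\bibitem[LP2]{LP2} T.~Lam and P.~Pylyavskyy, \emph{Total positivity for loop groups II: Chevalley generators}, Transform. Groups 18 (2013), 179--231.

\bibitem[LTV]{LTV} B.~Leclerc, J.-Y.~Thibon and E.~Vasserot, \emph{Zelevinsky's involution at roots of unity}, J. Reine Angew. Math. 513 (1999), 33--51.

\bibitem[Lo]{Lo} C.~Loewner, \emph{On totally positive matrices}, Math. Z. 63 (1955), 338--340.

\bibitem[Lu93]{Lu93} G.~Lusztig, \emph{Introduction to quantum groups}, Progr. Math. 110, Birkh\"auser, 1993.

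\bibitem[Lu94]{Lu94} G.~Lusztig, \emph{Total positivity in reductive groups}, in: Lie theory and geometry, Progr. Math. 123, Birkh\"auser, 1994, 531--568.

\bibitem[Lu20]{Lu19} G.~Lusztig, \emph{Positive structures in Lie theory}, ICCM Not. 8 (2020), 50--54.

\bibitem[Na]{Na} H.~Nakajima, \emph{Extremal weight modules of quantum affine algebras}, Adv. Stud. Pure Math. 40 (2004), 343--369.

\bibitem[Ri]{Ri} K.~Rietsch, \emph{Totally positive Toeplitz matrices: classical and modern}, arXiv:2509.25163.

\bibitem[Th]{Th} E.~Thoma, \emph{Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar unendlichen, symmetrischen Gruppe}, Math. Z. 85 (1964), 40--61.

\bibitem[Wh]{Wh} A.~M.~Whitney, \emph{A reduction theorem for totally positive matrices}, J. Analyse Math. 2 (1952), 88--92.

\end{thebibliography}

\end{document}
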